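# Optimal packings beyond quadruples: the Johnson bound for all t and k, and codes of weight five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Ji completed the determination of the packing number $D(n,4,3)=A(n,4,4)$. For large $n$ we extend their theorem in three directions.

- For all $k>t\ge2$ we give an explicit congruence condition under which $D(n,k,t)$ equals the Johnson bound. For fixed $t$, the proportion of lengths satisfying it tends to 1 as $k\to\infty$.
- For every weight $w\geq 5$ and $d\in\{4,6,8\}$ we determine $A(n,d,w)$ up to $O(n^{w-5})$.
- We determine $D(n,5,3)=A(n,6,5)$ exactly for all large $n$, and $D(n,5,4)=A(n,4,5)$ exactly for all large even $n$.

## 1. Introduction

A $t$-$(n,k,1)$ *packing* is a family of $k$-subsets (*blocks*) of $V=\{1,\dots,n\}$ covering each $t$-set at most once. The uncovered $t$-sets form its *leave*. Let $D(n,k,t)$ be the maximum number of blocks. The maximum size of a binary code of length $n$, constant weight $w$ and minimum distance $2q$ is $A(n,2q,w)=D(n,w,w-q+1)$.

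Put $J_t=1$, and define integers $J_i,r_i$ for $i=t-1,\dots,0$ by division with remainder:
$$(n-i)J_{i+1}=(k-i)J_i+r_i,\qquad 0\le r_i<k-i. \tag{1}$$
By double counting, each $i$-set lies in at most $J_i$ blocks. This gives the Johnson bound [8]:
$$D(n,k,t)\le J(n,k,t):=J_0=\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\cdots\left\lfloor\frac{n-t+1}{k-t+1}\right\rfloor\cdots\right\rfloor\right\rfloor .$$
We abbreviate these numbers to $D$ and $J$.

### Previous results

Rödl [10] proved that $D\sim J$ for fixed $k,t$. Caro and Yuster [3] determined $D(n,k,2)$ for large $n$.

Bao and Ji [1], completing work of Hanani, Brouwer and Ji, determined $A(n,4,4)$ for every $n$. It equals $J(n,4,3)$ if $6\nmid n$, and $n(n^2-3n-6)/24$ if $6\mid n$.

For general $t$, Keevash [9] proved that $D=J$ for large $n$ when all the $r_i$ vanish. These packings are Steiner systems, and deleting one point from them also gives optimal packings. For arbitrary $n$, Glock, Kühn, Lo and Osthus [4, Theorem 1.2] obtain a leave of bounded maximum $(t-1)$-degree. This gives $J-D=O(n^{t-1})$.

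Javadi, Poorhadi and Fallah [7] studied $t=3$ and large $n$.

- They state that $D=J$ if $r_2\ne0$. This needs one correction, given after Theorem 1.
- If $r_2=r_1=0\ne r_0$, they prove $J-O(k)\le D\le J-3$.
- If $r_2=0\neq r_1$, their bounds differ by $O(k^{3+o(1)})$, except in two families where the gap is linear in $n$.

For $t\ge4$, I know of no general exact result for large $n$ beyond those coming from Steiner systems.

### New results

Call $a\in\{0,\dots,t-2\}$ a **break** if $r_a\ne0=r_{a+1}$. Let $b$ be the least index in $\{1,\dots,t\}$ such that $r_b,\dots,r_{t-1}$ are all nonzero. Thus $b=t$ exactly when $r_{t-1}=0$.

**Theorem 1.** Fix $k>t\ge2$, and let $n$ be sufficiently large.

(a) If there is no break, then $D(n,k,t)=J(n,k,t)$.

(b) The lengths with no break form a union of residue classes of density $1-O_t(k^{-1/t^2})$.

(c) If $a$ is the largest break, then $J-D=O(n^a)$. If also $b=t$ or $r_a<b-a$, then $J-D=\Theta(n^a)$.

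(d) Suppose $t\ge3$ and $r_2,\dots,r_{t-1}$ are nonzero. Then $D=J-1$ if $(r_1,r_0)=(0,1)$, and $D=J$ otherwise.

The exception in (d) is missing from Theorem 1(i) of the arXiv version of [7]. When $r_1=0\ne r_0$, the proof there asks for a graph with exactly one vertex of nonzero degree. For example, Lemma 11 below gives $D(39,5,3)\le888<889=J(39,5,3)$.

The next theorem transfers the weight-four values of Bao and Ji ($d=4$) and Brouwer [2] ($d=6$) to every larger weight. For $d=8$, trivially $A(m,8,4)=\lfloor m/4\rfloor$.

**Theorem 2.** For fixed $w\ge5$ and $d\in\{4,6,8\}$,
$$A(n,d,w)=\frac{\binom n{w-4}}{\binom w4}\,A(n-w+4,d,4)-O(n^{w-5}).$$
In particular, $A(n,4,5)=\frac n5A(n-1,4,4)-O(1)$.

For $d=4$, the error term given by [4] is $O(n^{w-2})$.

**Theorem 3.** Let $n$ be sufficiently large.

(a) Put $\theta=1$ if $n\equiv8,11\pmod{12}$, and $\theta=0$ otherwise. Then
$$A(n,6,5)=\left\lfloor\frac n5\left(\left\lfloor\frac{n-1}4\left\lfloor\frac{n-2}3\right\rfloor\right\rfloor-\theta\right)\right\rfloor-\delta,$$
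where
$$\delta=\begin{cases}3,&n\equiv14,29,38,53\pmod{60},\\ 1,&n\equiv8,9,11,23,39,44,56,59\pmod{60},\\ 0,&\text{otherwise.}\end{cases}$$

(b) If $n$ is even, then $A(n,4,5)=J(n,5,4)-1$ for $n\equiv8,28\pmod{30}$, and $A(n,4,5)=J(n,5,4)$ otherwise.

The main new tool says that a smallest leave has size proportional to the number of violated divisibility conditions. The terms are defined in Section 2.

**Theorem 4.** For every nonempty $j$-graph $F$ there are $\varepsilon,C>0$ such that the following holds for large $n$. Let $G$ be a $j$-graph on $V$ with $\Delta(K^j-G)\le\varepsilon n$, and suppose that exactly $s$ sets are bad for $G$. Then a maximum packing of edge-disjoint copies of $F$ in $G$ leaves between $2^{-j}s$ and $Cs$ edges uncovered.

Unlike [1], these results concern large $n$, and the thresholds are not explicit. The strategy of constructing a leave and decomposing its complement comes from [3, 7].

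## 2. Preliminaries

A *$j$-chain* $H$ is an integer-valued function on the $j$-subsets of a finite set, normally $V$. It is a *multigraph* if it is nonnegative, and a *$j$-graph* if its values are 0 or 1. Write $K^j$ for the complete $j$-graph on $V$, and put
$$\deg_H(S)=\sum_{e\supseteq S}H(e),\qquad |H|=\deg_H(\emptyset),\qquad \Delta(H)=\max_{|S|=j-1}\deg_H(S).$$
The *link* of $S$ is the chain $R\mapsto H(S\cup R)$ on $V\setminus S$.

For a $(j+1)$-chain $H$, let $\partial H$ be the $j$-chain $e\mapsto\deg_H(e)$. Then
$$\deg_{\partial H}(S)=(j+1-|S|)\deg_H(S). \tag{2}$$

Let $F$ be a nonempty $j$-graph. Adding an isolated vertex if necessary, we assume it has $f>j$ vertices. Let $m_i$ be the gcd of the degrees of the $i$-sets of $F$, so $m_j=1$.

A set $S$ with $|S|\le j$ is *bad* for a $j$-chain $H$ if $m_{|S|}\nmid\deg_H(S)$. If no set is bad, $H$ is *$F$-divisible*. We write $H\equiv H'$ if $H-H'$ is $F$-divisible. When $F$ is the complete $j$-graph on $k$ vertices, $m_i=\binom{k-i}{j-i}$ and we say *$k$-divisible*.

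The proofs use one deep external result.

**Theorem A (Glock–Kühn–Lo–Osthus [4]).** For every $F$ there is $\eta>0$ such that the following holds for large $n$.

(i) Every $F$-divisible $j$-graph $G$ with $\Delta(K^j-G)\le\eta n$ decomposes into copies of $F$.

(ii) If $F$ is complete on $j+1$ vertices, the vertex sets of these copies can be chosen outside any given $(j+1)$-graph $O$ with $\Delta(O)\le\eta n$.

Part (i) is the case $p=\lambda=1$ of [4, Theorem 1.1]. For complete $F$ it is due to Keevash [9].

Part (ii) is a case of the main complex decomposition theorem [4, Theorem 4.7]. That theorem decomposes any large divisible $(\varepsilon,\xi,f,j)$-supercomplex with $\varepsilon\ll\xi,1/f$, using only its $f$-faces. The complete complex is a $(0,0.99/f!,f,j)$-supercomplex [4, Example 4.9]. Deleting $K^j-G$ and $O$ changes these two parameters by at most a constant multiple of $\eta$ [4, Proposition 5.9(v)].

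We also need a standard random greedy argument, of the kind used in [4, 9].

**Lemma 5.** For $f>j\ge1$ there is $B\ge1$ such that the following holds for every sufficiently small fixed $\varepsilon>0$ and large $n$. Let $M$ be a $j$-multigraph and $L$ a $j$-graph with $\Delta(M),\Delta(L)\le\varepsilon n$.

Then each edge $e$ of $M$, counted with multiplicity, extends to an $f$-set $Q_e$ with the following property. The $j$-subsets of the sets $Q_e$ other than the respective $e$ are all distinct, avoid $L$, and form a $j$-graph $Y$ with $\Delta(Y)\le B\varepsilon n$.

*Proof.* Put $\mu=2^{j+1}jf^j\varepsilon n$, and define $B$ by $B\varepsilon n=2f\mu$. Process the edges in order. Choose $Q_e$ uniformly among the extensions whose new edges avoid $L$ and the current $Y$. Stop if $\Delta(Y)>B\varepsilon n$.

Before stopping, only an $O(\varepsilon)$ proportion of extensions is forbidden, so at least half are allowed. Fix a $(j-1)$-set $T$. If $|T\setminus e|=l$, the probability that $T\subset Q_e$, given the past, is at most $2(f/n)^l$. At most $2^j\varepsilon n^{l+1}$ edges $e$ have $|T\setminus e|=l$. These probability bounds therefore sum to at most $\mu$.

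Let $X_T$ count the chosen sets containing $T$. Then $\mathbb E\exp(X_T)\le\exp(1.8\mu)$, so $\Pr(X_T\ge2\mu)\le\exp(-\mu/5)$. With positive probability, $X_T<2\mu$ for every $T$. Since $\deg_Y(T)\le fX_T$, the process then finishes successfully. ∎

## 3. Repairing divisibility

**Lemma 6.** Fix $F$ and $\varepsilon>0$. There is $C$ such that, for large $n$, every $j$-chain $H$ with $s$ bad sets is congruent to a multigraph $M$ with $|M|\le Cs$ and $\Delta(M)\le\varepsilon n$.

The constants do not depend on the coefficients of $H$. The proof moves the bad sets into a bounded set of points, in the spirit of the theory of integral designs [5, 11].

*Proof.* We prove the following step for $0\le i<j$.

> Suppose $P\subset V$ has fixed size $p$, and every bad set of $H$ has at most $i$ points outside $P$. Then there are a set $P'\supseteq P$ of bounded size and a multigraph $M$ with $|M|=O(s)$ and $\Delta(M)\le\varepsilon n/j$, such that every bad set of $H-M$ has fewer than $i$ points outside $P'$.

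The bounds depend only on $F,\varepsilon,i,p$. The chain $H-M$ has at most $s+2^j|M|=O(s)$ bad sets. So the lemma follows by applying the step for $i=j-1,\dots,0$, starting from $P=\emptyset$, and adding the multigraphs.

*Models.* Let $A$ be a $(j-i)$-chain on any finite set containing $P$. Its *pattern* is the function
$$R\longmapsto \deg_A(R)\bmod m_{i+|R|}\qquad(|R|\le j-i).$$
Call the pattern *local* if it vanishes whenever $R\not\subseteq P$. A local pattern is determined by its values on subsets of $P$, so there are boundedly many.

For every local pattern $\rho$ attained by some chain on some finite set, fix one such chain $A_\rho$. Take $A_0=0$. Up to relabelling $P$, these choices depend only on $F,i,p$.

We may assume that $A_\rho$ has no edge inside $P$. Indeed, a nonempty link of an $i$-set of $F$ has zero pattern. Given an edge $R\subseteq P$, place a copy of this link with one edge on $R$ and all its other vertices outside $P$. Subtracting a multiple of this copy cancels $R$ and creates no other edge inside $P$.

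Now reduce all coefficients modulo $N=m_0m_1\cdots m_j$ into $[0,N)$. This preserves the pattern. Let $c$ bound both $|A_\rho|$ and the number of its vertices outside $P$, for all $\rho$.

*Placing the models.* Let $m=\lceil2Nj^2/\varepsilon\rceil$. Choose disjoint $c$-sets $C_x\subset V\setminus P$ for $x\in\mathbb Z_m$, and put $P'=P\cup\bigcup_x C_x$.

Let $S$ be an $i$-subset of $V\setminus P'$. By hypothesis, its link in $H$ has a local pattern $\rho(S)$. Put $\sigma(S)=\sum_{x\in S}x\bmod m$. Place $A_{\rho(S)}$ on $P\cup C_{\sigma(S)}$, fixing $P$ pointwise, and adjoin $S$ to each of its edges. Let $M$ be the sum of these multigraphs over all $S$.

An edge $e$ of $M$ determines $S=e\setminus P'$, so all multiplicities are below $N$. If $\rho(S)\ne0$, then $S=T\setminus P$ for some bad set $T$. Hence $|M|\le cs$.

Suppose $T$ has exactly $i$ points outside $P'$. Only the model for $S=T\setminus P'$ contributes to $\deg_M(T)$, and so $\deg_M(T)\equiv\deg_H(T)\pmod{m_{|T|}}$. If $T$ has more than $i$ points outside $P'$, then it is not bad for $H$ and $\deg_M(T)=0$. In both cases $T$ is not bad for $H-M$.

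Finally, let $|T|=j-1$. If $T\cup\{x\}$ is an edge of $M$ with $x\notin P'$, then $T$ meets $C_{\sigma((T\setminus P')\cup\{x\})}$. This confines $x$ to fewer than $j$ residue classes modulo $m$. Thus, for large $n$,
$$\deg_M(T)\le N|P'|+Nj\lceil n/m\rceil\le\varepsilon n/j. \qquad\blacksquare$$

**Corollary 7.** Fix $F$ and a sufficiently small $\varepsilon>0$, and let $n$ be large. Let $H$ be a $j$-chain with $s$ bad sets, and let $L_0$ be a $j$-graph with $\Delta(L_0)\le\varepsilon n$. Then $H\equiv L$ for some $j$-graph $L$ disjoint from $L_0$, with $|L|=O_{F,\varepsilon}(s)$ and $\Delta(L)\le B^2\varepsilon n$.

*Proof.* Take $M\equiv H$ from Lemma 6 and apply Lemma 5. Inside each $Q_e$, choose a copy of $F$ containing $e$. The other edges of these copies form a $j$-graph $Y\equiv-M$ with $|Y|\le|F||M|$ and $\Delta(Y)\le B\varepsilon n$. Repeat this operation on $Y$, avoiding $L_0$, to obtain $L\equiv-Y\equiv H$. ∎

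**Proof of Theorem 4.** Every bad set lies in an uncovered edge, which gives the lower bound. For the upper bound, apply Corollary 7 with $H=G$ and $L_0=K^j-G$. Then $L\subseteq G$, and Theorem A(i) decomposes $G-L$. ∎

## 4. Proof of Theorem 1

### Lifting

For $j=2$ and bounded multiplicities, the next lemma appears in [7].

**Lemma 8.** Fix $j,r\ge1$. There is $\varepsilon>0$ such that the following holds for large $n$. If $X$ is a $j$-multigraph with $\Delta(X)\le\varepsilon n$ and $rK^j+X$ is $(j+1)$-divisible, then $rK^j+X=\partial M$ for some $(j+1)$-graph $M$.

*Proof.* Take $F$ complete on $j+1$ vertices. Corollary 7 gives a $j$-graph $R\equiv K^j$ with $\Delta(R)\le B^2\varepsilon n$. Apply Lemma 5 to $X'=X+(r-1)R$, with $f=j+1$ and with $L$ the support of $X'$.

The sets $Q_e$ are distinct: each contains just one edge of that support, and their new edges are distinct. So they form a $(j+1)$-graph $Q$ with $\partial Q=X'+Y$. We have
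$$rK^j+X=\partial Q+(K^j-Y)+(r-1)(K^j-R).$$
It follows that $K^j-Y$ is divisible, as is $K^j-R$.

Decompose these $r$ graphs one after another by Theorem A(ii), each time avoiding $Q$ and all $(j+1)$-sets already used. This is allowed because any $j$-set lies in at most $r+\varepsilon n$ used sets. Let $M$ consist of $Q$ and all the chosen sets. ∎

**Proposition 9.** Fix $k>t\geq 2$. There is $\varepsilon>0$ such that the following holds for large $n$. Let $M$ be a $b$-multigraph with $\Delta(M)\le\varepsilon n$, having no repeated edge if $b=t$. If $J_bK^b-M$ is $k$-divisible, then
$$D(n,k,t)\ge\Big(J_b\tbinom nb-|M|\Big)\Big/\tbinom kb.$$

*Proof.* Start with $M_b=M$. Suppose that $b\le j<t$ and that $H_j=J_jK^j-M_j$ is $k$-divisible. By (1),
$$r_jK^j+(k-j)M_j=\partial(J_{j+1}K^{j+1})-(k-j)H_j. \tag{3}$$
The right side is $(j+1)$-divisible, by (2) and the identity
$$(k-j)\binom{k-i}{j-i}=(j+1-i)\binom{k-i}{j+1-i}. \tag{4}$$
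Since $r_j\ge1$, Lemma 8 expresses (3) as $\partial M_{j+1}$ for a $(j+1)$-graph $M_{j+1}$. Also $\Delta(M_{j+1})\le k+k\Delta(M_j)$, so a small enough $\varepsilon$ permits all the steps.

Put $H_{j+1}=J_{j+1}K^{j+1}-M_{j+1}$. Then $\partial H_{j+1}=(k-j)H_j$. By (2) and (4), for $|S|=i\le j$,
$$\deg_{H_{j+1}}(S)\Big/\tbinom{k-i}{j+1-i}=\deg_{H_j}(S)\Big/\tbinom{k-i}{j-i}.$$
Thus $H_{j+1}$ is $k$-divisible, and $|H_j|/\binom kj$ does not depend on $j$. Finally, $H_t=K^t-M_t$ is a $t$-graph, and Theorem A(i) decomposes it into that many blocks. ∎

### Two counting lemmas

Iterating (1) gives
$$0\le J_i\tbinom ni\big/\tbinom ki-J=O(n^{i-1}), \tag{5}$$
and the difference is zero for $i=0$.

**Lemma 10.** If $b=1$, there is no break. Suppose $b\ge2$, and let $a$ be the largest break, with $a=-1$ if there is none. Then $a\le b-2$, and $r_i=0$ for $a<i<b$. Moreover, for $k$-divisibility, all bad sets of $J_bK^b$ have size at most $a$.

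*Proof.* A break $a$ has $r_{a+1}=0$, so $a+1<b$. If $b\ge2$, then $r_{b-1}=0$. Hence the largest $i<b$ with $r_i\ne0$, if it exists, is a break.

For $a<i\le b$, equation (1) now shows that each $i$-set has degree $J_b\binom{n-i}{b-i}=J_i\binom{k-i}{b-i}$. ∎

The following extends Hanani's argument for $t=2$ [6].

**Lemma 11.** Let $a$ be the largest break, and suppose that $b=t$ or $r_a<b-a$. Then in any packing, every $a$-set lies in at most $J_a-1$ blocks.

*Proof.* Let $\phi(T)\ge0$ be $J_{|T|}$ minus the number of blocks containing $T$. For $|T|=i<t$,
$$\sum_{x\notin T}\phi(T\cup\{x\})=r_i+(k-i)\phi(T). \tag{6}$$
Suppose $|S|=a$ and $\phi(S)=0$. Then $W=\{x\notin S:\phi(S\cup\{x\})>0\}$ satisfies $1\le|W|\le r_a$.

For $a<|T|<b$, equation (6) says that $\phi(T)>0$ if and only if $\phi$ is positive on some one-point extension of $T$. Going upwards, we find a $b$-set $T\supset S$ with $\phi(T)>0$. Going downwards, every such $T$ lies in $S\cup W$. Hence $r_a\ge b-a$, so we must be in the case $b=t$.

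Choose a $(t-1)$-set $T'$ with $S\subset T'\subset T$. Then $\phi(T')\ge1$. Since $\phi\le1$ on $t$-sets, (6) gives at least $k-t+1$ extensions of $T'$ on which $\phi$ is positive. All lie in $S\cup W$. Thus $|W|\ge k-a>r_a$, a contradiction. ∎

### The four parts

**(a)** Apply Proposition 9. If $b=1$, let $M$ consist of $r_0$ points, so that $|J_1K^1-M|=kJ$. If $b\ge2$, take $M=0$ and use Lemma 10 and (5).

**(b)** Fix $i<t$. Put $m=k-i$, $h=t-i$ and $N=\prod_{l=i+1}^{t-1}(k-l)$.

On each progression $n=n_0+Nx$, the remainders $r_l$ with $l>i$ are constant, and $J_{i+1}$ is a polynomial in $x$ with integer coefficients. This follows by downward induction from (1): multiplying the step of a progression by $k-l$ makes every nonconstant coefficient of $(n-l)J_{l+1}$ divisible by $k-l$. The same induction shows that all remainders are periodic in $n$.

The polynomial $g(x)=(n-i)J_{i+1}$ has degree $h$ and leading coefficient $N^{h-1}$. Moreover, $r_i=0$ exactly when $m\mid g(x)$. If this holds at $x_0<\dots<x_h$, then Lagrange's formula for the leading coefficient gives
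$$m\ \Big|\ N^{h-1}\prod_{u<v}(x_v-x_u).$$
Since $\gcd(m,N)\le\prod_{l=i+1}^{t-1}(l-i)\le t!$, we obtain $m\le(t!)^t(x_h-x_0)^{t^2}$.

Thus $r_i=0$ on a set of density $O_t(k^{-1/t^2})$. Sum over $i$, and note that there is no break when every remainder is nonzero.

**(c)** By Lemma 10, $J_bK^b$ has $O(n^a)$ bad sets. Corollary 7 gives a congruent $b$-graph $M$ with $O(n^a)$ edges and with $\Delta(M)/n$ as small as required. Proposition 9 and (5) give $D\ge J-O(n^a)$.

Under the additional hypothesis, Lemma 11 gives $D\le(J_a-1)\binom na/\binom ka$. Hence $J-D=\Omega(n^a)$ by (5).

**(d)** By (a), we may assume $r_1=0\ne r_0$. Then $b=2<t$. Put $y=r_0$ if $r_0\ge2$, and $y=k+1$ if $r_0=1$. The identity
$$n(n-1)J_2=(k-1)(kJ+r_0)$$
shows that $(k-1)y$ is even.

There is therefore a $(k-1)$-regular multigraph $M$ on $y$ points. Use $k-1$ copies of a perfect matching if $y$ is even, and $(k-1)/2$ copies of a cycle if $y$ is odd.

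The vertex degrees of $J_2K^2-M$ are divisible by $k-1$, and its size is $\binom k2\big(J+(r_0-y)/k\big)$. Proposition 9 gives the claimed lower bound. When $r_0=1$, Lemma 11 gives $D\le J-1$. ∎

## 5. Proof of Theorem 2

Put $k=w$, $q=d/2$, $t=w-q+1$, $c=w-4$ and $n'=n-c$. The blocks through a given $c$-set yield a code of length $n'$, weight 4 and distance $d$. Hence
$$D\le A(n',d,4)\tbinom nc\big/\tbinom kc,$$
which is the upper bound.

Conversely, adjoining $c$ common points to such a code gives a packing, so $A(n',d,4)\le J_c$. If there is no break $a\ge c$, the lower bound follows from Theorem 1 and (5). We determine when such a break occurs.

- For $d=8$, we have $t-2=c-1$, so it never occurs.
- For $d=6$, we have $t-2=c$. It occurs when $3\mid n'-1$ and $4\nmid n'(n'-1)/3$, that is, when $n'\equiv7,10\pmod{12}$.
- For $d=4$, we have $t-2=c+1$. If $n'\equiv1,2,3,4\pmod6$, then $r_{c+1}=r_c=0$. If $n'\equiv5\pmod6$, then $r_{c+2}$ and $r_{c+1}$ are nonzero. Only $6\mid n'$ remains.

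In the remaining cases, $u=t-2\ge1$ is a break and $b=t$. Put $v=n-u$. Either $q=2$ and $v\equiv5\pmod6$, or $q=3$ and $v\equiv7,10\pmod{12}$. In both cases $\binom v2\equiv q^2\pmod{\binom{q+1}2}$.

Since $J_u=\lfloor\binom v2/\binom{q+1}2\rfloor$ and $\binom{q+1}2\le q^2<2\binom{q+1}2$, we obtain
$$\tbinom v2-q^2=(J_u-1)\tbinom{q+1}2. \tag{7}$$

Let $X$ be the complete $t$-partite $t$-graph with parts of size $q$. Let $F$ be the $u$-graph formed by the $u$-subsets of its edges.

For $F$-divisibility, all bad sets of $K^u$ have size less than $c$. When $d=6$, this holds because $u=c$. When $d=4$, we have $u=c+1$, and a $c$-set has degree 0 or 6 in $F$ and degree $n'\equiv0\pmod6$ in $K^u$.

By Theorem 4, $K^u$ has an $F$-packing with $O(n^{c-1})$ uncovered edges. Place the corresponding copy of $X$ on each copy of $F$. No $u$-set lies in edges of two different copies of $X$. Their union is therefore a $t$-graph $L_0$ with $\Delta(L_0)\le q$.

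Now consider $k$-divisibility of $G=K^t-L_0$.

- No $(t-1)$-set is bad, since $q\mid n-t+1$ and its degree in $L_0$ is 0 or $q$.
- No covered $u$-set is bad, by (7), since its degree in $L_0$ is $q^2$.
- If $d=4$, no $c$-set is bad, since its degree in $L_0$ is a multiple of 8 and $4\mid\binom{n'}3$.

So $G$ has $O(n^{c-1})$ bad sets. Every $u$-set has degree in $G$ at least the number in (7). A second application of Theorem 4 gives
$$D\ge(J_u-1)\tbinom nu\big/\tbinom ku-O(n^{c-1}).$$

Finally, apply Lemma 11 to a weight-four code with $c$ common points adjoined. Double counting gives
$$A(n',d,4)\le(J_u-1)\tbinom{n-c}{u-c}\big/\tbinom{k-c}{u-c}.$$
Multiplying by $\binom nc/\binom kc$ and comparing with the previous display proves the lower bound. ∎

## 6. Proof of Theorem 3

### Part (b)

Here $(k,t)=(5,4)$ and $n$ is even, so $r_3=1$ and $J_3=(n-4)/2$.

If $n=6s$, then $r_2=1$ and $J_2=6s^2-6s+1$. So $r_1$ is odd and there is no break.

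If $n\equiv2,4\pmod6$, then $r_2=r_1=0$ and
$$r_0\equiv-n(n-1)(n-2)(n-4)\pmod5.$$
There is a break only when $n\equiv3\pmod5$, that is, when $n\equiv8,28\pmod{30}$. Theorem 1(a) handles all other even $n$.

In these two classes, $r_0=1$ and $b=3$, so Lemma 11 gives $D\le J-1$. The chain $J_3K^3$ has pair degrees $3J_2$, vertex degrees $6J_1$ and size $10J+2$. Let $M$ be one triple with multiplicity 12. Then $J_3K^3-M$ is 5-divisible, and Proposition 9 gives $D\ge J-1$. ∎

For the rest of this section, $(k,t)=(5,3)$. Two vertices of a 3-graph are *adjacent* if they lie in a common triple. Links are considered without their isolated vertices.

### Part (a), when $n\not\equiv2\pmod3$

Theorem 1(d) applies, so we must find when $(r_1,r_0)=(0,1)$.

If $3\mid n$, then $r_1=0$ exactly when $n$ is odd. In that case $r_0\equiv3n(n-1)(n-3)\pmod5$, which equals 1 exactly when $n\equiv4\pmod5$.

If $n\equiv1\pmod3$ and $r_1=0$, then $r_0\equiv3n(n-1)(n-4)\pmod5$, which is never 1.

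Thus $\delta=1$ for $n\equiv9\pmod{30}$, and $\delta=0$ otherwise.

### Part (a), when $n\equiv2,5\pmod{12}$

Here $r_2=r_1=0$ and $r_0\equiv3n(n-1)(n-2)\pmod5$. If $r_0=0$, Theorem 1(a) applies. Otherwise $r_0\in\{2,3\}$ and $n\equiv14,29,38,53\pmod{60}$.

The leave of a packing with $J-\delta$ blocks has $2r_0+10\delta$ triples. Its pair degrees are divisible by 3 and its vertex degrees by 6. Conversely, by Theorem A(i), any fixed 3-graph with these properties is such a leave for large $n$. To attain $\delta=3$, we need examples with 36 and 34 triples.

For 36 triples, take all translates in $\mathbb Z_9$ of
$$\{0,1,3\},\quad\{0,2,3\},\quad\{0,2,5\},\quad\{0,1,5\}.$$
Every pair has degree 3 and every vertex has degree 12.

For 34 triples, use the vertices $1,2,3,4,a,b,c,d,z$ and the following triples:

- $zij$ for $1\le i<j\le4$;
- $acx$ for $x\in\{b,d,1,2,3,4\}$, and $bdx$ for $x\in\{a,c,1,2,3,4\}$;
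- $ab1,\ bc2,\ cd3,\ da4$;
- $a13,\ a23,\ a24,\ b14,\ b23,\ b34,\ c12,\ c14,\ c34,\ d12,\ d13,\ d24$.

The pairs $ac,bd$ have degree 6. The pairs $za,zb,zc,zd$ have degree 0, and all other pairs have degree 3. The vertex $z$ has degree 6, and the others have degree 12.

The bound $\delta\ge3$ is proved in [7]. Here is a short proof for $k=5$.

Suppose $\delta\le2$. Repeatedly delete the ten triples of any complete 3-graph on five vertices from the leave. We obtain a nonempty 3-graph $L$ with at most 26 triples, with the same degree congruences, and with no such complete subgraph. Discard its isolated vertices.

Call a vertex *small* if its degree is 6, and *big* otherwise. A small vertex has link $K_4$. A big vertex has at least seven neighbours, since a link on at most six vertices is cubic and has at most nine edges. If there are $u$ small and $m$ big vertices, then $u+2m\le13$.

Adjacent small vertices have the same closed neighbourhood. Group the small vertices into classes by closed neighbourhood. A class of size at least three would give a complete 3-graph on five vertices. A class of size one has four big neighbours and meets six triples. A class of size two has three big neighbours and meets nine triples.

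No triple meets two classes, so $u\le5$. A big vertex exists, so
$$8\le u+m\le(13+u)/2\le9.$$
In particular, every big vertex has at most one non-neighbour.

If some class has size two, every big vertex is adjacent to it, so $m=3$. All classes then have size two, which gives $u+m\le7$, a contradiction.

So all classes have size one. Then $u\le4$ and $u+m=8$, and every big vertex is adjacent to all other vertices. Since $m\le6$, a small vertex exists, and hence $m=u=4$. Every pair of big vertices has degree at least 4, and therefore degree 6. The four big vertices and any small vertex now span a complete 3-graph, a contradiction.

### Part (a), when $n\equiv8,11\pmod{12}$

In a leave, pair degrees are divisible by 3 and vertex degrees are congruent to 3 modulo 6. A nonempty link has at least six edges. Thus each vertex $x$ has degree $9+6z(x)$ with $z(x)\ge0$.

Put $Z=\sum_xz(x)$. The vertex $x$ lies in $J_1-1-z(x)$ blocks, so the packing has
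$$\big(n(J_1-1)-Z\big)/5 \tag{8}$$
blocks. Conversely, suppose a 3-graph on $V$ has such degrees, its pair degrees are bounded, and (8) is an integer. Then its complement is 5-divisible, so it is a leave by Theorem A(i).

Since $J_1-1=(n^2-3n-16)/12$, integrality requires
$$Z\equiv0,1,2,1,1\pmod5\qquad\text{for}\qquad n\equiv0,1,2,3,4\pmod5,$$
respectively. We show that $Z=0,2,6$ are attainable and that $Z=1$ is not. This gives $\delta=0$ for $n\equiv0,2\pmod5$, and $\delta=1$ for $n\equiv8,11,23,44,56,59\pmod{60}$, as required.

**Constructions.** The triangles of $K_{3,3,3}$ form a 3-graph on 9 vertices. The triangles of the line graph of $K_5$ form one on 10 vertices. In both, all vertex degrees are 9 and all pair degrees are 0 or 3.

On $\mathbb Z_8\cup\{\infty\}$, take the 16 triples of $\mathbb Z_8$ containing no two cyclically consecutive elements. Add the 12 triples $\{\infty,x,y\}$ with $x-y\in\{3,4,5\}$. All pair degrees are 0 or 3. The vertex $\infty$ has degree 12, and all others have degree 9.

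Identify $\infty$ with one vertex of the $K_{3,3,3}$ example. This gives a 3-graph on 17 vertices with $Z=2$. Take zero, one or three disjoint copies of it, and fill the remaining points with the examples on 9 and 10 vertices. This attains $Z=0,2,6$ for every large $n$.

**The value $Z=1$ is impossible.** Suppose one vertex $\omega$ has degree 15 and all others, called *ordinary*, have degree 9.

The link of an ordinary vertex is cubic on six vertices, because a link vertex of degree at least 6 would force degree sum at least 24. Hence all pair degrees are 0 or 3, and the link of $\omega$ is cubic on ten vertices. The adjacency graph $G$ has two properties:

(i) Adjacent vertices have at least three common neighbours.

(ii) Nonadjacent vertices with an ordinary common neighbour $y$ have at least three common neighbours.

For (ii), each of the two vertices has three neighbours among the other four vertices of the link of $y$. They share at least two of these, as well as $y$.

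The link of $\omega$ is connected or has components of orders 4 and 6. So some component $C$ of $G-\omega$ contains exactly four or exactly ten neighbours of $\omega$.

*Case 1: $C$ contains four neighbours of $\omega$.* They form a clique $K$, and eight edges join $K$ to $C\setminus K$. By (ii), each endpoint in $C\setminus K$ has at least three neighbours in $K$. So there are exactly two such endpoints $y,y'$, each adjacent to all of $K$.

The vertex $y$ has a neighbour $v\notin K\cup\{y',\omega\}$, and $v$ has no neighbour in $K$. Thus $y$ and $v$ have at most one common neighbour, contradicting (i).

*Case 2: $C$ properly contains $N(\omega)$.* Choose $x\in C$ at distance two from $\omega$. Its six neighbours are ordinary. By (i), each has at most two neighbours at distance two from $x$. By (ii), each vertex at distance two from $x$ has at least three neighbours in $N(x)$. So there are at most four such vertices, including $\omega$.

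An ordinary vertex $y$ at distance two from $x$ has no neighbour $v$ at distance three. Otherwise $v$ and three common neighbours of $v,y$ would give $y$ four neighbours outside $N(x)$, and hence at least seven in all.

It follows that $|C\setminus\{x\}|\le6+3=9$. But this set contains all ten neighbours of $\omega$, a contradiction.

*Case 3: $C=N(\omega)$.* Then $G[C]$ is 5-regular on ten vertices, and the leave has $(90-30)/3=20$ triples inside $C$. Let $\Gamma$ be the 4-regular complement of $G[C]$. By Goodman's count, the two graphs together have
$$\tbinom{10}3-\tfrac12\cdot10\cdot5\cdot4=20$$
triangles. So $\Gamma$ is triangle-free, and every triangle of $G[C]$ belongs to the leave. Each edge of $G[C]$ therefore lies in two or three triangles of $G[C]$.

If two nonadjacent vertices of $\Gamma$ have $\mu$ common neighbours in $\Gamma$, then they have $8-(8-\mu)=\mu$ common neighbours in $G[C]$. Hence $\mu\in\{2,3\}$.

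Fix $x\in C$. Twelve edges of $\Gamma$ join $N_\Gamma(x)$ to the five non-neighbours of $x$. One of these five, say $y$, therefore has exactly three neighbours in $N_\Gamma(x)$. Its fourth neighbour $y'$ is also among the five, and has at least two neighbours in $N_\Gamma(x)$. Since $|N_\Gamma(x)|=4$, the vertices $y,y'$ share a neighbour. This is a triangle in $\Gamma$, a contradiction.

This completes the proof of Theorem 3. ∎
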